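\documentclass[fleqn,12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,mathrsfs}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\ea}{\epsilon}
\newcommand{\ta}{\theta}
\newcommand{\da}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\sa}{\sigma}
\newcommand{\oa}{\omega}
\newcommand{\iy}{\infty}
\newcommand{\br}{\bar\rho}
\newcommand{\bR}{\bar R}
\newcommand{\vr}{\varrho}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\ef}{\eqref}
\newcommand{\pf}{\noindent{\em Proof}. }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\large\bf A Short Proof of the Nonlinear Asymptotic Stability of Lane-Emden
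Solutions with Degenerate Density Dependent Viscosities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Luo, Xin and Zeng proved that Lane-Emden stars with $4/3<\ga<2$ are
asymptotically stable under spherically symmetric perturbations, as solutions of
the vacuum free boundary problem for the compressible Navier-Stokes-Poisson
equations with viscosities proportional to $\rho^\ta$, $0<\ta\le\ga/2$. We give a
short proof of this theorem under the same hypotheses. It includes the
construction of the solution and its uniqueness, and it improves each of the
decay rates in the theorem. The derivative of the flow map is first bounded
uniformly, without any use of decay. The decay is then obtained by interpolation
between this bound and the physical energy.
\end{abstract}

\section{Introduction}
A viscous gaseous star which occupies a region $\Omega(t)\subset\mathbb{R}^3$ and
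is surrounded by vacuum obeys the equations
\begin{equation}\label{3d}
\left\{\begin{aligned}
&\rho_t+{\rm div}(\rho{\bf u})=0,\quad \rho>0 &&{\rm in}\ \Omega(t),\\
&(\rho{\bf u})_t+{\rm div}(\rho{\bf u}\otimes{\bf u})+{\rm div}\,\mathfrak{S}
 =-\rho\nabla_{\bf x}\Psi &&{\rm in}\ \Omega(t),\\
&\rho=0,\quad \mathfrak{S}{\bf n}={\bf 0} &&{\rm on}\ \partial\Omega(t),
\end{aligned}\right.
\end{equation}
and its boundary, with normal ${\bf n}$, moves with the fluid. Here $\rho$ is the
density, ${\bf u}$ the velocity, $\Psi=-|{\bf x}|^{-1}*\rho$ the gravitational
potential, and
\[
\mathfrak{S}=\rho^\ga I_3-\nu_1\rho^\ta\Big(\nabla_{\bf x}{\bf u}
+\nabla_{\bf x}{\bf u}^t-\frac23({\rm div}\,{\bf u})I_3\Big)
-\nu_2\rho^\ta({\rm div}\,{\bf u})I_3
\]
the stress tensor. We assume throughout that
\begin{equation}\label{range}
4/3<\ga<2,\qquad 0<\ta\le\ga/2,\qquad \nu_1>0,\qquad \nu_2>0,
\end{equation}
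and we put $\nu=4\nu_1/3+\nu_2$. For spherically symmetric motions, $\Omega(t)$
is a ball of radius $R(t)$, ${\bf u}=u(r,t){\bf x}/r$ with $r=|{\bf x}|$, and the
equations become
\begin{equation}\label{euler}
\left\{\begin{aligned}
&(r^2\rho)_t+(r^2\rho u)_r=0,\\
&\rho(u_t+uu_r)+(\rho^\ga)_r+\frac{4\pi\rho}{r^2}\int_0^r\rho s^2ds
 =\nu\Big[\rho^\ta\Big(u_r+\frac{2u}{r}\Big)\Big]_r-4\nu_1(\rho^\ta)_r\frac ur,\\
&u(0,t)=0,\quad \rho(R(t),t)=0,\quad \dot R(t)=u(R(t),t),\\
&(\rho,u,R)|_{t=0}=(\rho_0,u_0,R_0).
\end{aligned}\right.
\end{equation}
The steady states are the Lane-Emden solutions. Like them, the initial density is
required to have a physical vacuum boundary:
\begin{equation}\label{pv}
\rho_0>0\ \ {\rm on}\ [0,R_0),\qquad \rho_0(R_0)=0,\qquad
-\iy<(\rho_0^{\ga-1})_r(R_0)<0.
\end{equation}

Lane-Emden solutions are linearly stable for $4/3<\ga<2$ (see \cite{Lin}), and
nonlinearly unstable as viscous stars for $6/5<\ga<4/3$ (see \cite{JT}). Luo, Xin
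and Zeng established their nonlinear asymptotic stability in the stable range, in
\cite{LXZ1} for constant viscosities and in \cite{LXZ2} under \ef{range}. The
latter theorem is the subject of this paper. Its proof in \cite{LXZ2} goes
through a hierarchy of space-time weighted estimates, based on nonlocal
multipliers with a singular weight, followed by localized higher-order estimates.
Local existence is referred there to the approximation scheme of \cite{Jang}.

The proof given here needs neither the singular multipliers nor the localized
hierarchy. It rests on three observations. First, the uniform bound for the
derivative of the flow map requires only that the physical energy does not
increase. Once this bound is known, the thin layer near the vacuum in which
relaxation is slow carries little energy, and a single differential inequality
gives the decay (Lemma \ref{lemE}). Second, the viscous operator is coercive for
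the radial measure $(1+Kx^2)dx$ when $K$ is large (Lemma \ref{lemB}). One
estimate for the acceleration therefore serves both at the center and at the
boundary. Third, at a fixed time the momentum equation is an ordinary
differential equation for the velocity. The estimate obtained by integrating it
(Lemma \ref{lemS}) is used for local existence, for the a priori bounds and for
the pointwise decay. The only results we quote are the basic properties of
Lane-Emden solutions and J.-L. Lions' theorem on linear parabolic equations.

Several ingredients come from earlier work. The Lagrangian setting, the energy
density, and the idea of deriving ordinary differential equations in time for the
density and for its gradient are taken from \cite{LXZ1,LXZ2}. The identity
\ef{BD} behind these equations is of the type found by Kanel' \cite{Kanel} and
Bresch and Desjardins \cite{BD}. It appears in \cite{LXZ2}, and earlier in Chen
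and Zhang \cite{CZ}, who also bound the velocity gradient by integrating the
stress from the vacuum boundary. In Lemma \ref{lemE} we perturb the energy by a
cross term, as is customary for damped wave equations (cf. \cite{HZ}), and we
split the domain at a time dependent level, in the spirit of \cite{Sch}.

Finally, we mention some related results. Global weak solutions with degenerate
viscosities were studied in \cite{ZF}, under further restrictions on the
parameters. For constant viscosities, the stability theory has been extended to
general pressure laws in \cite{CLW,LWZ}. Local classical solutions with
degenerate viscosities are constructed in \cite{WZZ} for smoother data, and
expanding stars are treated in \cite{Cao}, where more recent references can be
found. We know of no other proof of the theorem of \cite{LXZ2}.

\section{Main Results}
For each mass $M>0$ there is a unique Lane-Emden solution $\br$ (see \cite{Lin}).
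It is positive and decreasing on $[0,\bR)$, vanishes at a finite radius $\bR$,
and satisfies on $I=(0,\bR)$
\begin{equation}\label{LE}
(\br^\ga)_x=-x\phi\br,\qquad
\phi=\frac{4\pi}{x^3}\int_0^x\br y^2dy\in
\Big[\frac{M}{\bR^3},\ \frac{4\pi}{3}\br(0)\Big].
\end{equation}
Consequently, for every $s>0$,
\begin{equation}\label{LE2}
(\br^s)_x=-\frac s\ga x\phi\br^{s+1-\ga},\qquad
C^{-1}(\bR-x)\le\br^{\ga-1}\le C(\bR-x).
\end{equation}

Let $\rho_0$ have mass $M$, and define $r_0:[0,\bR]\to[0,R_0]$ by
\[
\int_0^{r_0(x)}\rho_0y^2dy=\int_0^x\br y^2dy .
\]
Let $r(x,t)$ be the particle path issuing from $r_0(x)$, and let
$v(x,t)=u(r(x,t),t)$. By conservation of mass the density along the path is
$\vr=x^2\br/(r^2r_x)$, and \ef{euler} turns into
\begin{equation}\label{lag}
\left\{\begin{aligned}
&\br\frac{x^2}{r^2}v_t+(\vr^\ga)_x-\frac{x^4}{r^4}(\br^\ga)_x=\mathcal{V}
:=\nu\Big[\vr^\ta\Big(\frac{v_x}{r_x}+\frac{2v}{r}\Big)\Big]_x
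-4\nu_1(\vr^\ta)_x\frac vr,\\
&r=r_0+\int_0^tv\,ds,\qquad v(0,t)=0,\qquad v(x,0)=v_0(x):=u_0(r_0(x)).
\end{aligned}\right.
\end{equation}
We use the notion of solution and the functional of \cite{LXZ2}. The norm of
$L^2(I)$ is denoted by $\|\cdot\|$.

\begin{defi}\label{defi}
A function $v\in L^\iy(0,T;H^2_{loc}([0,\bR)))\cap L^\iy(0,T;W^{1,\iy}(I))$ is a
strong solution on $[0,T]$ if \ef{lag} holds almost everywhere, $r_x>0$,
$\br^{1/2}v\in C^1([0,T];L^2(I))$, $r\in L^\iy(0,T;H^2_{loc}([0,\bR)))$, and
$\br^{\ga-1/2}(r/x)_x$, $\br^{\ga-1/2}r_{xx}$ and $\br^{-1/2}\mathcal{V}$ belong
to $L^\iy(0,T;L^2(I))$.
\end{defi}

Set
\[
\sE(t)=\|(r_x-1,\,v_x)\|_{L^\iy}^2+\|\br^{\ga-1/2}((r/x)_x,\,r_{xx})\|^2
+\|\br^{1/2}v_t\|^2 .
\]
In $\sE(0)$, the function $v_t(\cdot,0)$ is the one determined from $(r_0,v_0)$
by $\ef{lag}_1$.

\begin{thm}\label{thm1}
Assume \ef{range}. Let $\rho_0$ satisfy \ef{pv} and have the same mass as $\br$,
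and let $v_0(0)=0$. There are constants $\bar\da>0$ and $C$ such that, if
$\sE(0)\le\bar\da$, then \ef{lag} has a unique strong solution on
$I\times[0,\iy)$, and
\[
\sE(t)\le C\sE(0)\qquad\text{for all } t\ge0 .
\]
\end{thm}

We return to Eulerian variables by setting $R(t)=r(\bR,t)$,
$\rho(r(x,t),t)=\vr(x,t)$ and $u(r(x,t),t)=v(x,t)$. A spherically symmetric
solution of \ef{3d} is called strong if its Lagrangian form is. The decay is
expressed through the exponent
\begin{equation}\label{sigma}
\sa=\frac{2\ga-1}{\ga-\ta}\in(1,3).
\end{equation}

\begin{thm}\label{thm2}
Under the hypotheses of Theorem \ref{thm1}, $(\rho,u,R)$ is the unique global
strong solution of the free boundary problem, and $R\in W^{1,\iy}([0,\iy))$. For
$t\ge0$, $x\in I$, $0\le b\le2-\ga$ and $0<l<\bR$, with $r=r(x,t)$,
\begin{align}
&|r-x|^2\le C\sE(0)(1+t)^{-2(\ga-1)/(\ga-\ta)},\label{d1}\\
&\br^{-b}(x)|\rho(r,t)-\br(x)|^2\le C\sE(0)(1+t)^{-\sa/2},\label{d2}\\
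&|r_x-1|^2+|r/x-1|^2\le C_l\sE(0)(1+t)^{-\sa}\qquad\text{if } x\le l,\label{d3}\\
&|u(r,t)|^2\le C\sE(0)(1+t)^{-\sa},\label{d4}\\
&|u_r(r,t)|^2+|u(r,t)/r|^2\le C\sE(0)(1+t)^{-\min\{2,\sa\}}.\label{d5}
\end{align}
\end{thm}

\begin{rmk}
Theorem \ref{thm1} is Theorem 2.2 of \cite{LXZ2}, and Theorem \ref{thm2} implies
Theorem 2.3 there. Indeed, the rates in \cite{LXZ2} are written in terms of
\[
\alpha=\min\{\ga-1+\ta,\,2\ga-2\}-\iota,\qquad
\beta=1+\frac{\alpha-\iota}{\ga-\ta},\qquad 0<\iota\le\frac{2\ga-2-\ta}{8}.
\]
The exponents given there for \ef{d1} and \ef{d3} are
$\beta(\ga-1+\alpha-\ta)/(\ga+\alpha-\ta)$ and $\beta-1$, and the other three are
at most $\beta/2$. Since $0<\alpha-\ta<\ga-1$, we have
$\beta<(\ga+\alpha-\ta)/(\ga-\ta)<\sa<3$. Each exponent in \ef{d1}--\ef{d5} is
therefore strictly larger than its counterpart. Note that \ef{d1} contains the
convergence of the vacuum boundary $R(t)$ to $\bR$.
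\end{rmk}

\section{Proof of Theorem \ref{thm1}}
The positive constants $c$ and $C$ depend only on $\ga,\ta,\nu_1,\nu_2$ and $M$.
Integrals without limits are taken over $I$, and $I_0=(0,\bR/2)$. For a function
$f$ on $I$ we write
\[
\nabla f=(f_x,\,f/x),\qquad \|f\|_X=\|f\|_{L^\iy}+\|\br^{\ga-1/2}f_x\| .
\]
The space $X$ defined by this norm is a Banach algebra, stable under composition
with smooth functions. We also set
\[
\xi=r-x,\quad \eta=\frac rx,\quad J=\eta^2r_x,\quad z=J^{-\ta}-1,\quad
D=\frac{v_x}{r_x}+\frac{2v}{r},\quad \mu=\br^{\ga-\ta}.
\]
Thus $\nabla\xi=(r_x-1,\eta-1)$ and $\vr=\br/J$. We always have $\xi(0)=0$ and
$|\nabla\xi|\le\ea_0$, where $\ea_0$ is a small constant fixed in Section
\ref{sec31}. In particular $|z|\le C|\nabla\xi|$.

\begin{lem}\label{lemH}
{\rm(i)} If $s>0$ and $f$ is Lipschitz with $f(0)=0$, then
\begin{equation}\label{hardy}
\int\br^{s+1-\ga}f^2dx\le C_s\int x^2\br^s|\nabla f|^2dx .
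\end{equation}
{\rm(ii)} If $\|\nabla\xi\|_X\le\ea_0$, $v\in H^1_{loc}([0,\bR))$, $v(0)=0$ and
$0<l\le\bR$, then
\begin{align}
&\|\nabla\xi\|_{L^\iy(0,l)}\le C\|z\|_{L^\iy(0,l)},
&&\|\nabla\xi\|_X\le C\|z\|_X,\label{avg1}\\
&\|\nabla v\|_{L^\iy}\le C\|D\|_{L^\iy},
&&\|\nabla v\|_X\le C\|D\|_X.\label{avg2}
\end{align}
\end{lem}

\pf (i) On $I_0$ it suffices to note that $f^2\le x^2|\nabla f|^2$. The rest of
$I$ is covered by the following consequence of \ef{LE2}:
\[
\frac s\ga\int x^2\phi\br^{s+1-\ga}f^2dx=\int\br^s(xf^2)_xdx
\le2\int x^2\br^s|\nabla f|^2dx .
\]
(ii) The average $\cM f(x)=3\int_0^1s^2f(sx)ds$ does not increase the norm of
$L^\iy(0,l)$. It does not increase that of $X$ either, because
$\br(x)\le\br(sx)$ and Minkowski's inequality give
$\|\br^{\ga-1/2}(\cM f)_x\|\le3\int_0^1s^{5/2}ds\,\|\br^{\ga-1/2}f_x\|$. Since
$(r^3)_x=3x^2J$ and $(r^2v)_x=x^2JD$, we have
\[
\eta^3-1=\cM(J-1),\quad r_x=J\eta^{-2},\quad 3\eta^2v/x=\cM(JD),\quad
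v_x=r_x(D-2v/r),
\]
and the four inequalities follow. \qed

\subsection{Estimates at a fixed time}\label{sec31}
In this subsection $\xi$, $v$ and $a$ are functions of $x$ alone, with $a$
standing for $v_t$. Equation $\ef{lag}_1$ reads
\begin{equation}\label{stress}
\Sigma_x=4\nu_1(\vr^\ta)_x\frac vr+h,
\end{equation}
where
\[
\Sigma=\nu\vr^\ta D-(\vr^\ga-\br^\ga),\qquad
h=\br\eta^{-2}a+(1-\eta^{-4})(\br^\ga)_x .
\]
Let $V$ be the completion of the Lipschitz functions vanishing at $0$ in the norm
$\|f\|_V=\|\br^{\ta/2}\nabla f\|$. Let $H$ be the space $L^2(I;\br\,dx)$ with the
inner product $\int(1+Kx^2)\br fg\,dx$, where $K$ is chosen in Lemma \ref{lemB}.
As $\ta<1$, we have dense embeddings $V\subset H\subset V'$. For $v\in V$ and
$a\in H$, the weak form of \ef{stress} is
\begin{equation}\label{w1}
\int\Big[\Sigma\varphi_x-4\nu_1\vr^\ta\Big(\frac{v\varphi}{r}\Big)_x+h\varphi\Big]dx=0
\quad\text{for all Lipschitz $\varphi$ with }\varphi(0)=0.
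\end{equation}
If $\nabla v$ is bounded and $\xi\in H^2_{loc}(I)$, then \ef{w1} is equivalent to
\ef{stress} in the sense of distributions. Indeed, $\Sigma$ and $\vr^\ta v/r$ are
then $O(\br^\ta)$ while $\varphi=O(x)$, so the errors made by cutting off
$\varphi$ near the two endpoints tend to zero.

Define a symmetric matrix $A$ and a scalar $W$, both smooth functions of
$p=(r_x-1,\eta-1)$, by
\begin{align*}
&A(p)q\cdot q=J^{1-\ta}\Big[\frac43\nu_1\Big(\frac{q_1}{r_x}-\frac{q_2}{\eta}\Big)^2
+\nu_2\Big(\frac{q_1}{r_x}+\frac{2q_2}{\eta}\Big)^2\Big],\\
&W(p)=\frac{J^{1-\ga}-1}{\ga-1}+\frac{r_x}{\eta^2}-\frac4\eta+3
=\frac{3\ga-4}{6}(p_1+2p_2)^2+\frac23(p_1-p_2)^2+O(|p|^3).
\end{align*}
For $|p|\le\ea_0$ and $\ea_0$ small, $A(p)$ is uniformly positive definite, and
$W(p)$ and $W'(p)\cdot p$ are comparable to $|p|^2$. Expanding the derivatives,
one checks that
\begin{align*}
&\vr^\ta\big[\nu D(r^2\psi)_x-4\nu_1(rv\psi)_x\big]
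=x^2\br^\ta A(\nabla\xi)\nabla v\cdot\nabla\psi,\\
&\br^\ga(x^4\psi/r^2)_x-\vr^\ga(r^2\psi)_x=x^2\br^\ga W'(\nabla\xi)\cdot\nabla\psi .
\end{align*}
Put $\varphi=r^2\psi$ in \ef{w1} and integrate the term containing $(\br^\ga)_x$
by parts. Multiplication by $\eta^{\pm2}$ preserves the class of test functions,
because $x\eta_x=r_x-\eta$ is bounded. Hence, by density, \ef{w1} is equivalent to
\begin{equation}\label{w2}
\int x^2\Big\{\br a\psi+\big[\br^\ta A(\nabla\xi)\nabla v
+\br^\ga W'(\nabla\xi)\big]\cdot\nabla\psi\Big\}dx=0
\quad\text{whenever } x^2\psi\in V.
\end{equation}
Finally, write $\psi=(K+x^{-2})f$ with $f\in V$. Then
$x^2\nabla\psi=\cL f:=Kx^2\nabla f+(f_x-2f/x,\,f/x)$, and \ef{w2} becomes
\begin{equation}\label{w3}
a+\cB(\xi)v+\cF(\xi)=0\quad{\rm in}\ V',
\end{equation}
where
\[
\langle\cB(\xi)v,f\rangle=\int\br^\ta A(\nabla\xi)\nabla v\cdot\cL f\,dx,\qquad
\langle\cF(\xi),f\rangle=\int\br^\ga W'(\nabla\xi)\cdot\cL f\,dx .
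\]

\begin{lem}\label{lemB}
One can choose $K$, and then $\ea_0$, so that
$\langle\cB(\xi)f,f\rangle\ge\frac\nu2\|f\|_V^2$ for all $f\in V$ whenever
$|\nabla\xi|\le\ea_0$.
\end{lem}

\pf We may assume that $f$ is Lipschitz. We have
\[
A(0)\nabla f\cdot\cL f=Kx^2A(0)\nabla f\cdot\nabla f+\nu|\nabla f|^2
+(\nu-4\nu_1)(f^2/x)_x .
\]
By \ef{LE2} and \ef{hardy},
\[
0\le\int\br^\ta(f^2/x)_xdx=\frac\ta\ga\int\phi\br^{\ta+1-\ga}f^2dx
\le C\int x^2\br^\ta|\nabla f|^2dx .
\]
So $\langle\cB(0)f,f\rangle\ge\nu\|f\|_V^2$ for large $K$. Replacing $\cB(0)$ by
$\cB(\xi)$ changes the left side by at most $C(1+K)\ea_0\|f\|_V^2$. \qed

From now on $K$ and $\ea_0$ are fixed. The estimates will be stated in terms of
\[
N=\|a\|_H+\|\nabla\xi\|_X,\qquad
\Lambda=\|a\|_H+\|\br^{\ga/2}\nabla\xi\|\le CN .
\]

\begin{lem}\label{lemS}
Let $\|\nabla\xi\|_X\le\ea_0$, and let $v\in V$ and $a\in H$ satisfy \ef{w3}. Then
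\begin{align}
&\|v\|_V^2\le C\big(\|a\|_H\|v\|_H+\|\br^{\ga/2}\nabla\xi\|^2\big),\label{s1}\\
&\|v\|_V+\|v\|_{L^\iy}+\|\br^{-\ta}\Sigma\|_{L^\iy}\le C\Lambda,\label{s2}\\
&\|\nabla v\|_{L^\iy}\le C(\Lambda+\|\mu z\|_{L^\iy}),\qquad
\|\nabla v\|_X\le CN.\label{s3}
\end{align}
\end{lem}

\pf We proceed in three steps.

{\em Step 1}. Test \ef{w3} with $v$. Lemma \ref{lemB} and the bound
$\|\cF(\xi)\|_{V'}\le C\|\br^{\ga/2}\nabla\xi\|$ give \ef{s1}, and hence
$\|v\|_V\le C\Lambda$. Next, $|h|\le C\br(|a|+|\xi|)$ by \ef{LE}. Using \ef{hardy}
with $s=\ga$, the bound $\int_x^{\bR}\br\,dy\le C\br^\ga(x)$ and $\ta\le\ga/2$, we
get
\begin{equation}\label{h}
\|\br^{-1/2}h\|\le C\Lambda,\qquad
\int_x^{\bR}|h|dy\le C\Lambda\br^{\ga/2}(x)\le C\Lambda\br^\ta(x).
\end{equation}

{\em Step 2}. We complete the proof of \ef{s2}. Taking for $\varphi$ in \ef{w1}
the primitive of an arbitrary function in $C_c^\iy(I)$, we find
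\[
\Sigma(x)=4\nu_1\vr^\ta\frac vr
+\int_x^{\bR}\Big[4\nu_1\vr^\ta\Big(\frac vr\Big)_y-h\Big]dy .
\]
In particular $\Sigma\in H^1_{loc}(I)$, \ef{stress} holds, and
\begin{equation}\label{bdry}
\br^{-\ta}|\Sigma|\le C\Big(\Lambda+|v|
+\br^{-\ta}\int_x^{\bR}\br^\ta|\nabla v|dy\Big)\qquad{\rm for}\ x\ge\bR/2 .
\end{equation}
The right side has $L^1$ norm at most $C\Lambda$. To see this, note that
\[
\int|v|dx\le\int(\bR-y)|v_y|dy\le\|(\bR-x)\br^{-\ta/2}\|\,\|v\|_V,
\]
and that the last term in \ef{bdry} is at most
$C\br^{(\ga-1-\ta)/2}\|v\|_V$. By \ef{LE2} and $\ta<1<3(\ga-1)$, we have
$(\bR-x)\br^{-\ta/2}\in L^2$ and $\br^{(\ga-1-\ta)/2}\in L^1$. Now
\begin{equation}\label{SD}
\nu J^{-\ta}D=\br^{-\ta}\Sigma+\mu(J^{-\ga}-1),
\end{equation}
and $\mu\le C\br^{\ga/2}$. Hence $D$, and with it $\nabla v$, has norm at most
$C\Lambda$ in $L^1(\bR/2,\bR)$. Since also
$\|\nabla v\|_{L^1(I_0)}\le C\|v\|_V$, we obtain
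$\|v\|_{L^\iy}\le\|\nabla v\|_{L^1}\le C\Lambda$. Returning to \ef{bdry} and
recalling that $\br$ decreases, we conclude that
$\br^{-\ta}|\Sigma|\le C\Lambda$ for $x\ge\bR/2$. This bound extends to $I_0$,
because \ef{stress} gives
\[
\|\Sigma_x\|_{L^1(I_0)}\le C\|(\vr^\ta)_x\|_{L^2(I_0)}\|v\|_V+\|h\|_{L^1}
\le C\Lambda .
\]

{\em Step 3}. By \ef{SD} and \ef{s2},
$\|D\|_{L^\iy}\le C(\Lambda+\|\mu z\|_{L^\iy})\le CN$, and \ef{avg2} yields the
first part of \ef{s3}. For the second part, write \ef{stress} as
\[
\nu\vr^\ta D_x=(4\nu_1v/r-\nu D)(\vr^\ta)_x+h+(\vr^\ga-\br^\ga)_x .
\]
In view of \ef{LE2}, this implies
\[
\br^{\ga-1/2}|D_x|\le C\big(1+\br^{\ga-1/2}|z_x|\big)|\nabla v|
+C\big(\br^{-1/2}|h|+|z|+\br^{\ga-1/2}|z_x|\big).
\]
Thus $\|D\|_X\le CN$ by \ef{h}, and we apply \ef{avg2} once more. \qed

\subsection{Lower-order estimates}\label{sec32}
We recall Lions' theorem (see \cite[Chapter 3]{LM} or
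\cite[Theorem 10.9]{Brezis}). Let the operators $B(t):V\to V'$ be weakly
measurable in $t$, uniformly bounded and uniformly coercive. Then for
$g\in L^2(0,T;V')$ and $y_0\in H$, the problem $y_t+By=g$, $y(0)=y_0$ has exactly
one solution in $L^2(0,T;V)\cap H^1(0,T;V')$. Every element $y$ of this space lies
in $C([0,T];H)$ and satisfies $\frac{d}{dt}\|y\|_H^2=2\langle y_t,y\rangle$.

In this subsection and the next, $v$ solves \ef{w3} on $[0,T]$ with $a=v_t$ and
$\xi_t=v$, and we make the a priori assumptions
\begin{equation}\label{apriori}
v\in H^1(0,T;V)\cap H^2(0,T;V'),\qquad \|\nabla\xi\|_X\le\ea_0,\qquad
\|\nabla v\|_X\le1 .
\end{equation}
By continuity, \ef{w3} holds at every time. No constant will depend on $T$. Put
$N_0=N(0)$, $S=\sup_{[0,T]}\|\nabla\xi\|_{L^\iy}$, and
\[
E=\int x^2\Big[\frac12\br v^2+\br^\ga W(\nabla\xi)\Big]dx,\qquad
\fD=\int x^2\br^\ta A(\nabla\xi)\nabla v\cdot\nabla v\,dx .
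\]
Note that $E(0)\le CN_0^2$ by \ef{s2}, and that
$\|v\|_H^2\le C\int\br^\ta v^2dx\le C\fD$.

\begin{lem}\label{lemE}
Under \ef{apriori}, we have $E'=-\fD$ and
\begin{equation}\label{Edecay}
E(t)\le C(N_0^2+S^2)(1+t)^{-\sa}.
\end{equation}
\end{lem}

\pf The identity is \ef{w2} with $\psi=v$. Let $Q=\int x^2\br v\xi\,dx$, so that
$|Q|\le CE$ by \ef{hardy}. The choice $\psi=\xi$ in \ef{w2} gives
\[
Q'+cE\le C\fD+C\fD^{1/2}P^{1/2},\qquad P=\int x^2\br^\ta|\nabla\xi|^2dx .
\]
Therefore $E'+\tau Q'+c\tau E\le C\tau^2P$ for all sufficiently small $\tau>0$.
For any $s>0$, the set $\{\mu\le s\}$ has measure at most
$Cs^{(\ga-1)/(\ga-\ta)}$, and $\br^\ta\le s^{\ta/(\ga-\ta)}$ on it. Off this set
we have $\br^\ta\le\br^\ga/s$. Hence
\[
P\le Cs^{-1}E+CS^2s^{\sa-1}.
\]
Taking for $s$ a large fixed multiple of $\tau$, we arrive at
\[
E'+\tau Q'+c\tau E\le CS^2\tau^{\sa+1}.
\]
Now let $\tau=k/(t_0+t)$, for which $|\tau'Q|\le C\tau E/k$. If $k$ and then
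$t_0$ are chosen large, $\tilde E=E+\tau Q$ lies between $E/2$ and $2E$ and
satisfies
\[
\tilde E'+\frac{\sa+1}{t_0+t}\tilde E\le CS^2(t_0+t)^{-\sa-1}.
\]
Multiplying by $(t_0+t)^{\sa+1}$ and integrating, we obtain \ef{Edecay}. \qed

\subsection{Higher-order estimates}\label{sec33}
We need two differentiated forms of the equation. The first will also be used for
local existence, so we allow $\xi_t=w$ to be any element of $L^2(0,T;V)$ with
$|\nabla w|\le1$. Let $\dot\cB$ and $\dot\cF$ be obtained by differentiating the
coefficients of $\cB(\xi)$ and $\cF(\xi)$ in $t$. Then
$\|\dot\cB f\|_{V'}\le C\|f\|_V$ and $\|\dot\cF\|_{V'}\le C\|w\|_V$. The time
derivative of \ef{w3} is
\begin{equation}\label{aeq}
a_t+\cB(\xi)a=-\dot\cB v-\dot\cF .
\end{equation}
Testing it with $a$ and using Lemma \ref{lemB}, we get
\begin{equation}\label{acc}
\frac{d}{dt}\|a\|_H^2+c\|a\|_H^2\le C\big(\|v\|_V^2+\|w\|_V^2\big).
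\end{equation}

For the second form we return to $\xi_t=v$. Then $J_t=JD$, so
$\ta\vr^\ta D=-(\vr^\ta)_t$, and $v/r=\eta_t/\eta$. With $\ka=4\nu_1\ta/\nu$,
multiplication of $\ef{lag}_1$ by $\eta^\ka$ gives
\begin{equation}\label{BD}
\frac\nu\ta\big[\eta^\ka(\vr^\ta)_x\big]_t+\eta^\ka(\vr^\ga)_x
-\eta^{\ka-4}(\br^\ga)_x+\eta^{\ka-2}\br v_t=0 .
\end{equation}
By \ef{apriori}, every term here is square integrable on compact subsets of
$I\times[0,T]$. Define
\begin{equation}\label{G}
\begin{split}
G&=\br^{\ga-\ta-1/2}\big[\eta^\ka(\vr^\ta)_x-(\br^\ta)_x\big]\\
&=\eta^\ka\br^{\ga-1/2}z_x-\frac\ta\ga x\phi\br^{1/2}(\eta^\ka J^{-\ta}-1).
\end{split}
\end{equation}
Since $\ta(\vr^\ga)_x=\ga\vr^{\ga-\ta}(\vr^\ta)_x$, equation \ef{BD} says that
\[
\nu G_t+\ga J^{\ta-\ga}\mu G
=\ta\mu\br^{1/2}\big[x\phi(J^{\ta-\ga}-\eta^{\ka-4})-\eta^{\ka-2}a\big].
\]
We multiply by $G$ and use $\mu\br\le C\br^\ga$ to obtain
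\begin{equation}\label{Gineq}
(G^2)_t+c\mu G^2\le C\big(x^2\br^\ga|\nabla\xi|^2+\br a^2\big).
\end{equation}

\begin{lem}\label{lemY}
Under \ef{apriori},
\begin{equation}\label{Y}
\Lambda^2(t)+\|\nabla\xi(t)\|_{L^\iy(I_0)}^2
\le Ce^{-ct}N_0^2+C\int_0^te^{-c(t-s)}E(s)ds\le CN_0^2 .
\end{equation}
\end{lem}

\pf Let $\Gamma=\|G\|_{L^2(I_0)}^2$. On $I_0$ the density $\br$ is bounded below,
so \ef{G} gives $\|z_x\|_{L^2(I_0)}^2\le C(\Gamma+E)$. Also
$\|z\|_{L^2(\bR/4,\bR/2)}^2\le CE$. By the Sobolev inequality and \ef{avg1},
$\|\nabla\xi\|_{L^\iy(I_0)}^2\le C(\Gamma+E)$. Splitting the integral at
$x=\da\in(0,\bR/2]$, we deduce that
\begin{equation}\label{split}
\|\br^{\ga/2}\nabla\xi\|^2\le C\da\Gamma+C\da^{-2}E .
\end{equation}
Insert \ef{s1} into \ef{acc} with $w=v$, and use \ef{split},
$\|v\|_H^2\le C\fD$ and Young's inequality. Also, integrate \ef{Gineq} over $I_0$.
The results are
\[
\frac{d}{dt}\|a\|_H^2+c\|a\|_H^2\le C_1\fD+C\da\Gamma+C\da^{-2}E,\qquad
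\Gamma'+c\Gamma\le C\big(\|a\|_H^2+E\big).
\]
Choose $\ea>0$ small, and then $\da$ small compared with $\ea$. As $E'=-\fD$, the
function $Y=\|a\|_H^2+\ea\Gamma+C_1E$ satisfies $Y'+cY\le CE$. The left side of
\ef{Y} is at most $CY$, and $Y(0)\le CN_0^2$. This proves the first inequality.
The second holds because $E(s)\le E(0)$. \qed

\begin{lem}\label{lemN}
Under \ef{apriori}, there is a constant $C_*\ge1$ such that
\begin{equation}\label{N}
N(t)\le C_*N_0,\qquad \Lambda(t)\le C_*N_0(1+t)^{-\sa/2}.
\end{equation}
\end{lem}

\pf The proof has two steps.

{\em Step 1}. We show that $S\le CN_0$. Set
\begin{equation}\label{omega}
\oa=\frac\ta\nu\,\mu\,\frac{J^{-\ga}-1}{J^{-\ta}-1},\qquad\text{so that}\quad
c\mu\le\oa\le C\mu,
\end{equation}
where the quotient is understood as $\ga/\ta$ when $J=1$. Let $x\ge\bR/2$.
Integrate \ef{BD} over $(x,\bR)$, the first two terms by parts, and write the last
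term as $(\eta^{\ka-2}\br v)_t-(\eta^{\ka-2})_t\br v$. There is no contribution
from $\bR$, since $\vr\le C\br$. After multiplication by $-\ta\br^{-\ta}/\nu$ we
have
\begin{equation}\label{ode}
(z+F_1)_t+\oa z=-\frac\ta\nu\mu F_2,
\end{equation}
with
\begin{align*}
F_1&=(\eta^\ka-1)J^{-\ta}+\br^{-\ta}\int_x^{\bR}
\Big[\vr^\ta(\eta^\ka)_y-\frac\ta\nu\eta^{\ka-2}\br v\Big]dy,\\
F_2&=(\eta^\ka-1)J^{-\ga}+\br^{-\ga}\int_x^{\bR}
\Big[\vr^\ga(\eta^\ka)_y+(\eta^{\ka-4}-1)(\br^\ga)_y+(\eta^{\ka-2})_t\br v\Big]dy .
\end{align*}
In this region $|\eta-1|\le C\|\nabla\xi\|_{L^1}$, $|\eta_y|\le C|\nabla\xi|$ and
$|\eta_t|\le1$. Moreover $\br$ decreases and $\int_x^{\bR}\br\,dy\le C\br^\ga(x)$.
Hence, for any small $\da>0$,
\[
|F_1|+|F_2|\le C\big(\|\nabla\xi\|_{L^1}+\|v\|_{L^\iy}\big)
\le C\da S+C_\da\Lambda\le C\da S+C_\da N_0 .
\]
Here we split $\|\nabla\xi\|_{L^1}$ at $\bR-\da$ and used \ef{s2} and \ef{Y}. By
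\ef{ode}, the function $Z=z+F_1$ satisfies
$|Z_t+\oa Z|\le\oa(C\da S+C_\da N_0)$, and $|Z(x,0)|\le CN_0$. It follows that
$|Z|$, and therefore $|z|$, is at most $C\da S+C_\da N_0$ for $x\ge\bR/2$. On
$I_0$ we have $|z|\le CN_0$ by \ef{Y}. So \ef{avg1} gives
$S\le C\da S+C_\da N_0$, and it remains to fix $\da$ small.

{\em Step 2}. Lemma \ref{lemE} now gives $E\le CN_0^2(1+t)^{-\sa}$, and the second
estimate in \ef{N} follows from \ef{Y}. Since $\sa>1$, integration of \ef{Gineq}
over $I\times(0,t)$ yields
\[
\|G(t)\|^2\le\|G(0)\|^2+C\int_0^t\Lambda^2ds\le CN_0^2 .
\]
By \ef{G} and Step 1, $\|z\|_X\le CN_0$. Together with \ef{avg1} and \ef{Y}, this
proves the first estimate in \ef{N}. \qed

\subsection{Global existence of strong solutions}
\begin{lem}\label{lemL}
There are constants $\ea_1,T_0>0$ with the following property. If
$(\xi_0,v_0,a_0)$ satisfies \ef{w3} with $v_0\in V$ and
$N_0=\|a_0\|_H+\|\nabla\xi_0\|_X\le\ea_1$, then \ef{w3}, with $a=v_t$ and
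$\xi_t=v$, has a solution on $[0,T_0]$ which takes these initial values and
satisfies \ef{apriori} and $|\nabla\xi|\le\ea_0/2$.
\end{lem}

\pf Let $\ea_1+T_0\le\ea_0/2$, and let $\mathcal{K}$ be the set of
$w\in L^2(0,T_0;V)$ with $\|\nabla w\|_X\le1$ for almost every $t$. It is closed,
by weak lower semicontinuity. For $w\in\mathcal{K}$ put
$\xi=\xi_0+\int_0^tw\,ds$, so that $\|\nabla\xi\|_X\le N_0+T_0\le\ea_0/2$.

Consider \ef{aeq} with $v=v_0+\int_0^ta\,ds$ and $a(0)=a_0$. If the $a$ on the
right side is regarded as given, Lions' theorem defines an affine map of
$L^2(0,T_0;V)$ into itself with Lipschitz constant at most $CT_0$. So for small
$T_0$ there is a unique solution $a\in L^2(0,T_0;V)\cap H^1(0,T_0;V')$. The
function $a+\cB(\xi)v+\cF(\xi)$ has zero time derivative and vanishes initially.
Thus \ef{w3} holds at every time, with $a=v_t$. By \ef{acc} and \ef{s2},
$\frac{d}{dt}\|a\|_H^2\le C(\|a\|_H^2+1)$, and then \ef{s3} gives
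\[
\|\nabla v\|_X\le CN\le C\big(\ea_1+T_0^{1/2}\big)\le1
\]
for small $\ea_1$ and $T_0$. Hence $w\mapsto v$ maps $\mathcal{K}$ into itself.

If $\tilde w\mapsto\tilde v$ is a second such pair, then
\[
(v-\tilde v)_t+\cB(\tilde\xi)(v-\tilde v)
=\big[\cB(\tilde\xi)-\cB(\xi)\big]v+\cF(\tilde\xi)-\cF(\xi).
\]
Since $|\nabla v|\le1$, the right side has norm at most $C\|\xi-\tilde\xi\|_V$ in
$V'$. Testing with $v-\tilde v$, we find
\begin{equation}\label{contr}
\|v-\tilde v\|_{L^2(0,T_0;V)}\le CT_0\|w-\tilde w\|_{L^2(0,T_0;V)} .
\end{equation}
For small $T_0$ the map is a contraction, and its fixed point is the required
solution. \qed

We can now prove Theorem \ref{thm1}. The data $\xi_0=r_0-x$, $v_0$ and
$a_0=v_t(\cdot,0)$ satisfy \ef{stress}, and $\nabla v_0$ is bounded, so they
satisfy \ef{w3}. Also $N_0^2\le C\sE(0)$. Choose $\bar\da$ so small that
$C_*N_0\le\ea_1$. Lemma \ref{lemL} gives a solution on $[0,T_0]$. If a solution
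satisfying \ef{apriori} exists on $[0,nT_0]$, then $N(nT_0)\le\ea_1$ by Lemma
\ref{lemN}, and Lemma \ref{lemL} continues it to $[0,(n+1)T_0]$. The values of $v$
and $v_t$ match at the junction, so \ef{apriori} persists. We thus obtain a global
solution, and by \ef{s3} and \ef{N},
\[
\sE(t)\le CN^2(t)\le CN_0^2\le C\sE(0).
\]
It has the regularity required in Definition \ref{defi}. Indeed,
$v_t\in C([0,\iy);H)$, the norms $\|\nabla\xi\|_X$ and $\|\nabla v\|_X$ are
bounded, and $\ef{lag}_1$ gives
$\br^{-1/2}|\mathcal{V}|\le C(1+\br^{1/2}|v_t|+\br^{\ga-1/2}|z_x|)$.

For uniqueness, let $\tilde v$ be a strong solution which agrees with $v$ up to
some time $t_*\ge0$. Since $\nabla\tilde v$ is bounded and
$|\nabla\xi|\le\ea_0/2$, we have $|\nabla\tilde\xi|\le\ea_0$ on a short interval
after $t_*$, and $\tilde v$ satisfies \ef{w3} there. The proof of \ef{contr} uses
nothing more about $\tilde v$. Applied on this interval with $w=v$ and
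$\tilde w=\tilde v$, it shows that the two solutions agree beyond $t_*$. By
continuity in time they agree everywhere. \qed

\section{Nonlinear Asymptotic Stability}
We now derive Theorem \ref{thm2}. The map $x\mapsto r(x,t)$ is bi-Lipschitz, so
$(\rho,u,R)$ is well defined and solves \ef{euler}, and its uniqueness is that of
Theorem \ref{thm1}. Since $\nabla v$ is bounded, the stress is $O(\br^\ta)$ and
vanishes on the boundary. Since $\xi$ and $v$ are bounded,
$R\in W^{1,\iy}([0,\iy))$. Recall that $N_0^2\le C\sE(0)$.

Estimate \ef{d4} follows at once from \ef{s2} and \ef{N}. For \ef{d1}, split
$\int|\xi_x|dx$ according to whether $\mu\le s$ or $\mu>s$. By \ef{LE2} and the
Cauchy-Schwarz inequality,
\[
\|\xi\|_{L^\iy}\le CN_0s^{\frac{\ga-1}{\ga-\ta}}
+\Lambda\Big(\int_{\{\mu>s\}}\br^{-\ga}dx\Big)^{1/2}
\le CN_0s^{\frac{\ga-1}{\ga-\ta}}+C\Lambda s^{-\frac{1}{2(\ga-\ta)}} .
\]
With $s=(1+t)^{-1}$ and \ef{N}, both terms are at most
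$CN_0(1+t)^{-(\ga-1)/(\ga-\ta)}$.

The other three estimates come from one pointwise bound. Since
$z_t=-\ta J^{-\ta}D$, identity \ef{SD} can be written as
$z_t+\oa z=-\ta\br^{-\ta}\Sigma/\nu$, with $\oa$ as in \ef{omega}. By \ef{s2} and
\ef{N}, the right side is at most $CN_0(1+t)^{-\sa/2}$ in absolute value, and
$|z|\le CN_0$. Integration from $t/2$ to $t$ therefore gives
\begin{equation}\label{z}
|z(x,t)|\le CN_0\big[e^{-c\mu t}+\mu^{-1}(1+t)^{-\sa/2}\big].
\end{equation}
On $(0,l)$ the function $\mu$ is bounded below, so \ef{z} and \ef{avg1} imply
\ef{d3}. Next, \ef{z} gives
$\|\mu z\|_{L^\iy}\le CN_0(1+t)^{-\min\{1,\sa/2\}}$. As $u_r=v_x/r_x$ and
$u/r=v/r$, estimate \ef{d5} follows from \ef{s3}. Finally,
$\br^\ga e^{-c\mu t}\le C(1+t)^{-\ga/(\ga-\ta)}$ and $\ga/(\ga-\ta)>\sa/2$. Hence,
for $0\le b\le2-\ga$,
\[
\br^{-b}|\vr-\br|^2\le C\br^\ga z^2\le CN_0\br^\ga|z|\le CN_0^2(1+t)^{-\sa/2}.
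\]
This is \ef{d2}, and Theorem \ref{thm2} is proved. \qed

\end{document}
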